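\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\landscape}{\mathcal{L}}
\newcommand{\Msp}{\mathscr{N}_+}
\newcommand{\Esp}{\mathscr{E}}
\newcommand{\Ebm}{\mathcal{E}_{\mathrm{bm}}}
\newcommand{\Hfn}{\mathsf{H}}
\newcommand{\M}{\mathsf{M}}

\title[Marginals of the landscape LDP by counting level crossings]{Marginals of the LDP for the directed landscape\\ by counting level crossings}
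\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F10}
\keywords{Crofton formula, directed landscape, generalized characteristics, large deviations}

\begin{document}

\begin{abstract}
Das and Tsai derived the upper-tail rate function of the parabolic Airy process from the metric-level LDP for the directed landscape, and described the minimizing metrics.
We give a short proof of their theorem.
After the height function is tilted by a velocity and cut at a level, the Brownian energy counts components of a superlevel set, while the rate function counts upcrossings along geodesics.
A natural map from upcrossings to components is onto for every metric and one-to-one for the optimal metric.
The argument needs no approximation by piecewise smooth solutions of Burgers' equation.
It also shows that the minimizer is unique for every profile of finite energy, which Das and Tsai proved for piecewise linear or quadratic profiles.
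\end{abstract}

\maketitle

\section{Introduction}

The directed landscape $\landscape$, constructed in \cite{DOV}, is the expected scaling limit of planar growth and last passage models in the Kardar--Parisi--Zhang (KPZ) class.
It is a random continuous function on $\R^4_\uparrow:=\{(s,y;t,x):s<t\}$, and $\landscape(0,0;1,\cdot)$ is the parabolic Airy process.
Das, Dauvergne, and Vir\'ag \cite{DDV} proved a large deviation principle (LDP) for the whole landscape.
Contracting it to the Airy process leads to a variational problem, which Das and Tsai \cite{DT} solved.
This paper gives a simpler solution.

We first describe the LDP.
A \textbf{path} is an $H^1$ function on a compact time interval.
A \textbf{network} is a countable family of paths whose graphs, with endpoints removed, are pairwise disjoint.
A \textbf{density} is a Borel function $\rho:\R^2\to[0,\infty)$ that vanishes off the graphs of some network.
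It determines a measure $\mu$ and a rate $I(\mu)$ by
\begin{align}
\label{e.rate}
\mu(A):=\int\d t\sum_{x}\rho(t,x)\ind_A(t,x),
\qquad
I(\mu):=\frac43\int\d t\sum_{x}\rho(t,x)^{3/2}.
\end{align}
Let $\Msp$ be the set of such measures with $I(\mu)<\infty$.\footnote{These are the planted network measures of \cite{DDV}. They are also the measures meant in \cite{DT}, where $\Msp$ is identified with the set of all metrics of finite rate, although the summability condition displayed there lacks the exponent $3/2$ on the norms.}
For $\mu\in\Msp$, the length of a path $\eta$ and the associated metric are
\begin{align}
|\eta|_\mu:=\int\d t\,\big(\rho(t,\eta(t))-\dot\eta(t)^2\big),
\qquad
e_\mu(s,y;t,x):=\sup\big\{|\eta|_\mu:\eta\text{ joins }(s,y)\text{ to }(t,x)\big\}.
\end{align}
A path attaining the supremum is a \textbf{geodesic}.

Put $\landscape_\eps(s,y;t,x):=\eps\landscape(s,y\eps^{-1/2};t,x\eps^{-1/2})$.
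By \cite[Theorem~1.1 and Section~1.1]{DDV}, each $e_\mu$ is continuous, and $\landscape_\eps$ satisfies an LDP with speed $\eps^{-3/2}$ in the topology of uniform convergence on bounded sets.
The rate function has compact sublevel sets, equals $I(\mu)$ at $e_\mu$, and is infinite at all other metrics.
Of these facts, the proof of our main theorem uses only the continuity of $e_\mu$.

\subsection{Result for wedge initial data}
Write $\Hfn[\mu](t,x):=e_\mu(0,0;t,x)$ for $(t,x)\in(0,1]\times\R$.
Fix a nonempty compact set $\Lambda\subset\R$ and a function $f:\Lambda\to\R$ with $f(x)\ge-x^2$.
Let $\Esp$ consist of the functions $\phi$ for which $\phi(x)+x^2$ is nonnegative, compactly supported, and in $H^1(\R)$.
Set
\begin{align}
\label{e.Ebm}
\Ebm(\Lambda,f):=\inf\Big\{\frac14\int_\R\d x\,\big(\phi'(x)^2-4x^2\big):\phi\in\Esp,\ \phi|_\Lambda=f\Big\},
\qquad \inf\emptyset:=\infty.
\end{align}
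If this is finite, it has a unique minimizer $f_*$ (Lemma~\ref{l.obstacle}).
The backward Hopf--Lax evolution of $f_*$ is given by $h_*(1,\cdot):=f_*$ and
\begin{align}
\label{e.h*}
h_*(t,x):=\min_{y\in\R}\Big\{f_*(y)+\frac{(y-x)^2}{1-t}\Big\},\qquad 0<t<1.
\end{align}
For $0<t<1$, the one-sided derivatives $\partial_x^\pm h_*$ exist, and we put
\begin{align}
\rho_*:=\tfrac1{16}\big(\partial_x^-h_*-\partial_x^+h_*\big)^2,
\end{align}
with $\rho_*:=0$ at all other times.
We will see that $\rho_*$ is a density.
Denote its measure by $\M[h_*]$.
When $\partial_xh_*$ is piecewise smooth, this is the measure on shocks that bears the same name in \cite{DT}.

\begin{thm}\label{t.main}
Let $\Lambda$ and $f$ be as above.
\begin{enumerate}
\item\label{t.inf}
We have
\begin{align}
\label{e.main}
\inf\big\{I(\mu):\mu\in\Msp,\ \Hfn[\mu](1,\cdot)|_\Lambda=f\big\}=\Ebm(\Lambda,f).
\end{align}
If the common value is finite, every minimizer satisfies $\Hfn[\mu]=h_*$ on $(0,1]\times\R$.
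\item\label{t.measure}
If the common value is finite, the only minimizer is $\mu_*:=\M[h_*]$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem~1.1]{DT}.
There, $\Lambda$ is a finite union of intervals, and Part~\eqref{t.measure} is proven for $f$ continuous and piecewise linear or quadratic, in which case $\Ebm(\Lambda,f)$ is finite.
Without that restriction, the limit shape statement of \cite{DT} extends as follows.

\begin{cor}\label{c.main}
Assume $\Ebm(\Lambda,f)<\infty$, and let $\mathcal T(r):=\{\sup_\Lambda|\landscape_\eps(0,0;1,\cdot)-f|<r\}$.
For every bounded $B\subset\R^4_\uparrow$ and every $r'>0$,
\begin{align*}
\limsup_{r\to0}\,\limsup_{\eps\to0}\,\eps^{3/2}\log\mathbf P\Big[\sup_B|\landscape_\eps-e_{\mu_*}|\ge r'\,\Big|\,\mathcal T(r)\Big]<0.
\end{align*}
\end{cor}

The proof in \cite{DT} rests on an entropy identity for piecewise smooth weak solutions of Burgers' equation.
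To apply it, one approximates a general measure by piecewise linear ones, shows by an inductive construction that these generate piecewise smooth solutions, and passes to the limit.
We work directly with a general $\mu$ and write both sides of \eqref{e.main} as integrals of the cardinalities of two sets.
The two inequalities and both uniqueness statements then come from one map between these sets.
No result of \cite{DT} is used.
Besides the continuity of $e_\mu$, we quote two textbook facts: the area formula on the line and Filippov's existence theorem.

\subsection{Some related literature}
The rate function in \eqref{e.main} was conjectured in \cite{DDV}, where multi-point problems are studied through coalescing geodesics.
The minimizer $\M[h_*]$ was found in \cite{DT}.
The role of non-entropy solutions in large deviations goes back to Jensen and Varadhan \cite{Jen,Var}; see \cite{QT} for TASEP, and \cite{BCM} for the corresponding quasi-potential problem for conservation laws.
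Brownian resampling gives another route to upper tails of the Airy process \cite{GH,Dau}.
For a metric-level LDP in last passage percolation, see \cite{Aga}.

Several of our ingredients are classical.
The function $v\mapsto(\rho-(v-\dot\gamma)^2)_+$ in Section~\ref{s.rate} is, up to normalization, the defect measure of a shock in the kinetic formulation of Lions, Perthame, and Tadmor \cite{LPT}; see also \cite{Mar}.
Proposition~\ref{p.energy} is a formula of Crofton type, based on Banach's indicatrix \cite{Ban}.
Counting components of superlevel sets is in the spirit of lap-number arguments \cite{Mat} and of tracing islands back to their nucleations in polynuclear growth \cite{PS}.
Section~\ref{s.char} uses Dafermos' generalized characteristics \cite{Daf}, and the point $y_0$ in Section~\ref{s.height} is the endpoint of a competition interface \cite{FP}.
Our contribution is the comparison of the two counts, including its equality case.

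\subsection*{Outline}
Section~\ref{s.count} turns the energy and the rate into counts.
Section~\ref{s.tools} constructs the networks on which we count.
Section~\ref{s.proof} proves Theorem~\ref{t.main} and Corollary~\ref{c.main}.

\section{Energy and rate as counts}
\label{s.count}

\subsection{Tilted heights}
Let $o:=(0,0)$, and let $h$ be either $\Hfn[\mu]$ or $h_*$, with $h(o):=0$.
Its \textbf{profile} is $\phi:=h(1,\cdot)$.
For a velocity $v\in\R$ and a point $q=(t,x)$, put
\begin{align}
g_v(q):=h(q)+2vx-v^2t,
\qquad
G_v(y):=g_v(1,y),
\qquad
z_v(q):=x+v(1-t).
\end{align}
Thus $z_v$ projects to time one along lines of velocity $v$.
For a level $\lambda\in\R$, let
\begin{align}
K(v,\lambda):=\{y:G_v(y)\ge\lambda\},
\qquad
N(v,\lambda):=\#\{\text{connected components of }K(v,\lambda)\}.
\end{align}
All cardinalities take values in $\{0,1,\ldots,\infty\}$.

For $h=\Hfn[\mu]$, appending a straight segment to a path gives $h(t+s,x+vs)\ge h(t,x)-v^2s$ for $s>0$, also when $(t,x)=o$.
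Equivalently,
\begin{align}
\label{e.mono}
g_v\text{ is nondecreasing in time along each line of velocity }v.
\end{align}
In particular $\phi(y)\ge-y^2$, and $G_v(z_v(q))\ge g_v(q)$ for all $q$.

\subsection{The energy counts components}
For any continuous $\phi$ with $w(y):=\phi(y)+y^2\ge0$, define
\begin{align}
Q(\phi):=\int_\R\d y\,\big(\tfrac14w'(y)^2+w(y)\big)
\end{align}
if $w$ is locally absolutely continuous, and $Q(\phi):=\infty$ otherwise.
For $\phi\in\Esp$, integration by parts shows that $Q(\phi)$ is the integral in \eqref{e.Ebm}.
Note that $G_v(y)=w(y)-(y-v)^2$, so $v\in K(v,\lambda)$ whenever $\lambda<0$.

\begin{prop}\label{p.energy}
For every such $\phi$,
\begin{align}
\label{e.energy}
Q(\phi)=\int_\R\d v\int_\R\d\lambda\,\big(N(v,\lambda)-\ind_{\lambda<0}\big).
\end{align}
\end{prop}

\begin{proof}
Let $V^\pm(F;J)$ be the positive and negative variations of a continuous function $F$ on an interval $J$.
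We use the indicatrix formula: $V^+(F;J)$ is the integral over $\lambda$ of the number of times $F$ passes from $(-\infty,\lambda)$ to $[\lambda,\infty)$.
Indeed, along a finite partition,
\begin{align*}
\sum_i\big(F(r_i)-F(r_{i-1})\big)_+=\int\d\lambda\ \#\{i:F(r_{i-1})<\lambda\le F(r_i)\}.
\end{align*}
As the partition is refined to a dense set, the count increases to the number of passages, unless $\lambda$ is one of the countably many local maximum values of $F$.

A component of $K(v,\lambda)$ contains $v$ exactly when $\lambda\le w(v)$.
The components lying to the right of $v$ are counted by the passages of $G_v$ on $[v,\infty)$, and symmetrically on the left.
Hence
\begin{align}
\label{e.slice}
\int\d\lambda\,\big(N(v,\lambda)-\ind_{\lambda<0}\big)=w(v)+V^+\big(G_v;[v,\infty)\big)+V^-\big(G_v;(-\infty,v]\big).
\end{align}
If $w$ is locally absolutely continuous, then $G_v'(y)=w'(y)-2(y-v)$.
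With $r=|y-v|$, the $v$-integral of the last two terms in \eqref{e.slice} is
\begin{align*}
\int_\R\d y\int_0^\infty\d r\,\Big((w'(y)-2r)_++(-w'(y)-2r)_+\Big)=\frac14\int_\R\d y\,w'(y)^2,
\end{align*}
which proves \eqref{e.energy}.

Suppose instead that $w$ is not absolutely continuous on some $[a,b]$.
Then one of $V^\pm(G_v;[a,b])$ has a positive lower bound independent of $v$: both are infinite if $w$ has infinite variation there, and otherwise they dominate the positive and negative singular parts of $\d w$.
This bound applies to \eqref{e.slice} on a half-line of $v$, so both sides of \eqref{e.energy} are infinite.
\end{proof}

\subsection{The rate counts upcrossings}
\label{s.rate}
Let $\rho$ be a density with measure $\mu$.
Call a network $\Gamma$ \textbf{calibrated} for $(\rho,h)$ if, for each $\gamma\in\Gamma$, the function $h(t,\gamma(t))$ is absolutely continuous and
\begin{align}
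\label{e.calib}
\tfrac{\d}{\d t}h(t,\gamma(t))=\rho(t,\gamma(t))-\dot\gamma(t)^2
\end{align}
for a.e.\ $t$.
A point $(t,\gamma(t))$ is \textbf{regular} if it is not an endpoint of any path of $\Gamma$, both derivatives in \eqref{e.calib} exist at $t$, and \eqref{e.calib} holds at $t$.
At a regular point, the derivative of $g_v$ along $\gamma$ is
\begin{align}
\label{e.gdot}
\dot g_v=\rho-(v-\dot\gamma)^2.
\end{align}
The set of \textbf{upcrossings} is
\begin{align*}
U(v,\lambda):=\{q\text{ regular}:g_v(q)=\lambda,\ \dot g_v(q)>0\}.
\end{align*}
Write $\mu_\Gamma$ for the restriction of $\mu$ to the graphs of $\Gamma$.

\begin{prop}\label{p.rate}
Let $\Gamma$ be calibrated and fix $v$.
For a.e.\ $\lambda$, all points of the network with $g_v=\lambda$ are regular and have $\dot g_v\ne0$.
For every Borel set $A\subset\R^2$,
\begin{align}
\label{e.area}
\int\d\lambda\ \#\big(U(v,\lambda)\cap A\big)=\sum_{\gamma\in\Gamma}\int\d t\,\big(\rho-(v-\dot\gamma)^2\big)_+\ind_A,
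\end{align}
with the integrand evaluated along $\gamma$.
Consequently,
\begin{align}
\label{e.ratecount}
I(\mu_\Gamma)=\int_\R\d v\int_\R\d\lambda\ \#U(v,\lambda).
\end{align}
\end{prop}

\begin{proof}
The area formula \cite[Chapter~3]{Leo} says that $\int\d\lambda\,\#\{t\in E:F(t)=\lambda\}=\int_E\d t\,|\dot F|$ for $F$ absolutely continuous and $E$ Borel.
Apply it to $F(t)=g_v(t,\gamma(t))$ for each $\gamma\in\Gamma$.
Taking for $E$ the times at which the point is not regular or $\dot g_v=0$ gives the first claim.
Taking the times at which the point is regular, lies in $A$, and has $\dot g_v>0$ gives \eqref{e.area}.
Finally, \eqref{e.ratecount} follows from
\begin{equation*}
\int_\R\d v\,\big(\rho-(v-\dot\gamma)^2\big)_+=\tfrac43\rho^{3/2}.\qedhere
\end{equation*}
\end{proof}

\subsection{Idea of the proof}
\label{s.idea}
Define the set of \textbf{sources} by $S(v,\lambda):=U(v,\lambda)\cup\{o\}$ if $\lambda<0$, and $S(v,\lambda):=U(v,\lambda)$ otherwise.
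By \eqref{e.energy} and \eqref{e.ratecount}, comparing $I(\mu_\Gamma)$ with $Q(\phi)$ amounts to comparing $\#S$ with $N$.
Every source $q$ has $g_v(q)\ge\lambda$.
We also have $G_v(z_v(q))\ge g_v(q)$, by \eqref{e.mono} for $\Hfn[\mu]$ and by \eqref{e.parabola} below for $h_*$.
So there is a map
\begin{align}
\Phi:S(v,\lambda)\to\{\text{components of }K(v,\lambda)\},
\qquad
\Phi(q):=\text{the component containing }z_v(q).
\end{align}
For any $\mu$, following geodesics backward shows that $\Phi$ is onto, so $I\ge Q$.
For $\mu_*$, comparing two parabolas shows that $\Phi$ is one-to-one, so $I\le Q$.
For a minimizer, $\Phi$ must be a bijection, and this determines the height function and then the measure.

\begin{ex}
Let $\rho=\beta$ on $[0,1]\times\{0\}$ and $\rho=0$ elsewhere.
Then $\phi(y)=\beta-2\sqrt\beta|y|$ for $|y|\le\sqrt\beta$, and $\phi(y)=-y^2$ otherwise.
The function $G_v$ is concave with maximum $(\beta-v^2)_+$, while $g_v(t,0)=(\beta-v^2)t$.
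Both $N-\ind_{\lambda<0}$ and $\#U$ are therefore a.e.\ equal to the indicator of the region $0<\lambda<\beta-v^2$, whose area is $\frac43\beta^{3/2}$.
\end{ex}

\section{Tools}
\label{s.tools}

Let $D$ be the set of rational points of $(0,1]\times\R$.
A sequence of paths starting at $o$ is \textbf{coalescing} if any two that meet at a time $s$ agree on $[0,s]$.
Remove from each path the initial segment that it shares with its predecessors.
The nondegenerate remainders, called \textbf{branches}, form a network covering the same points.
Each original path consists of finitely many pieces of branches, joined at endpoints of branches.

\subsection{Coalescing geodesics}

\begin{lem}\label{l.tree}
For every $\mu\in\Msp$, there are coalescing geodesics $\pi_p$ from $o$ to $p$, for $p\in D$, whose branches are calibrated for $(\rho,\Hfn[\mu])$.
For each $t\in(0,1)$, the function $y\mapsto\pi_{(1,y)}(t)$ is nondecreasing on $\Q$ and unbounded above and below.
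\end{lem}

\begin{proof}
The function $R(t):=(\sum_x\rho(t,x)^{3/2})^{2/3}$ is integrable on $[0,1]$ and dominates $\rho(t,\cdot)$.
When $R(t)<\infty$, the function $\rho(t,\cdot)$ exceeds each positive number at only finitely many points, so it is upper semicontinuous.
A maximizing sequence of paths from $o$ to $p$ is bounded in $H^1$, so a subsequence converges weakly and uniformly.
By Fatou's lemma and the weak lower semicontinuity of $\int\dot\eta^2$, the limit is a geodesic.
Initial segments of a geodesic are geodesics, which gives \eqref{e.calib} along it.

Enumerate $D$ and choose the geodesics in turn.
If a new geodesic last meets the earlier ones at time $s$, replace its part on $[0,s]$ by the earlier geodesic that it meets there.
This preserves its length and makes the sequence coalescing.
Coalescing paths cannot cross, which gives the monotonicity.
Finally, comparing $\pi=\pi_{(1,y)}$ with the straight path gives $\int_0^1(\dot\pi-y)^2\le\int_0^1R$.
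Hence $|\pi(t)-ty|$ is bounded uniformly in $y$.
\end{proof}

\subsection{Characteristics of $h_*$}
\label{s.char}
Assume $\Ebm(\Lambda,f)<\infty$, and take $c>0$ such that $f_*(y)=-y^2$ for $|y|\ge c$.
For $q=(t,x)\in(0,1)\times\R$, the expression minimized in \eqref{e.h*} tends to infinity with $|y|$, locally uniformly in $q$.
So the minimizers are locally bounded, limits of minimizers are minimizers, and $h_*$ is locally Lipschitz on $(0,1)\times\R$.
Let $y_-(q)\le y_+(q)$ be the extreme minimizers, and put $v_\pm(q):=(y_\pm(q)-x)/(1-t)$.
Call $q$ a \textbf{shock} if $v_-(q)<v_+(q)$.

The function $x\mapsto x^2/(1-t)-h_*(t,x)$ is a maximum of affine functions.
It is thus convex, with one-sided derivatives $2y_\pm/(1-t)$.
Therefore
\begin{align}
\label{e.convex}
\partial_x^\pm h_*=-2v_\pm,
\qquad
\rho_*=\tfrac14(v_+-v_-)^2,
\qquad
y_+(t,x)\le y_-(t,x')\ \text{ for }x<x'.
\end{align}
The expression $-y^2+(y-x)^2/(1-t)$ is minimized only at $y=x/t$, with value $-x^2/t$.
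Since $f_*(y)\ge-y^2$, we get
\begin{align}
\label{e.cone}
h_*(t,x)\ge-x^2/t,
\qquad\text{and}\qquad
y_\pm(t,x)=x/t\ \text{ for }|x|\ge ct.
\end{align}
As $t\uparrow1$ with $x$ fixed, the minimizers tend to $x$, so $h_*(t,x)\to f_*(x)$.

A \textbf{characteristic} is a locally Lipschitz function $\gamma$ with $\dot\gamma(t)\in[v_-,v_+](t,\gamma(t))$ for a.e.\ $t$.
We use Filippov's theorem \cite[\S7]{Fil}: if a map from an open subset of $\R^2$ to nonempty compact intervals is locally bounded and has closed graph, then the associated differential inclusion has a solution through every point, and this solution continues in both time directions until it leaves every compact subset.
By the first paragraph of this subsection, the theorem applies to $[v_-,v_+]$ on $(0,1)\times\R$.

\begin{lem}\label{l.char}
\begin{enumerate}
\item[]
\item\label{l.chain}
Along any path $\eta$ with times in $(0,1)$, we have $\frac{\d}{\d t}h_*(t,\eta(t))\ge\rho_*-\dot\eta^2$ a.e., with equality for characteristics.
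If $(t,\eta(t))$ is a shock and both derivatives exist at $t$, then $\dot\eta(t)=\frac12(v_-+v_+)$.
\item\label{l.back}
Each $q\in(0,1)\times\R$ is joined to $o$ by a Lipschitz characteristic $\gamma_q$, along which $h_*$ is Lipschitz up to and including $o$.
These paths coalesce.
\item\label{l.cover}
Every shock lies on $\gamma_p$ for some rational $p\in(0,1)\times\R$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{l.chain}
The function $F(t):=h_*(t,\eta(t))$ is absolutely continuous.
Fix an interior time $t$ at which $F$ and $\eta$ are differentiable, and freeze $y_\pm=y_\pm(t,\eta(t))$.
Both functions $s\mapsto f_*(y_\pm)+(y_\pm-\eta(s))^2/(1-s)$ touch $F$ from above at $t$.
Equating derivatives gives
\begin{align*}
\dot F+\dot\eta^2=(v_--\dot\eta)^2=(v_+-\dot\eta)^2.
\end{align*}
At a shock, this forces $\dot\eta=\frac12(v_-+v_+)$, and the common value is $\rho_*$.
Elsewhere $\rho_*=0$, and the common value is nonnegative and vanishes a.e.\ for a characteristic.

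\eqref{l.back}
A characteristic satisfies $\gamma+(1-t)\dot\gamma\in[y_-,y_+]$ a.e.
So, while two characteristics satisfy $\gamma<\tilde\gamma$, \eqref{e.convex} gives
\begin{align*}
\frac{\d}{\d t}\,\frac{\tilde\gamma-\gamma}{1-t}\ge\frac{y_-(t,\tilde\gamma)-y_+(t,\gamma)}{(1-t)^2}\ge0.
\end{align*}
Characteristics that are apart thus stay apart, which means that those that meet agree at all earlier times.

Given $q=(t_0,x_0)$, take $c'\ge c$ with $|x_0|<c't_0$.
By \eqref{e.cone}, the lines $x=\pm c't$ are characteristics, so the backward characteristic from $q$ stays in the cone $\{|x|\le c't,\ t\le t_0\}$.
It therefore extends to $o$.
On this cone $|y_\pm|\le c'$, by \eqref{e.convex} and \eqref{e.cone}.
Hence $v_\pm$ are bounded there, and the minimum in \eqref{e.h*} can be taken over $|y|\le c'$.
The restricted minimum is Lipschitz on the cone, and its value at $o$ is $\min_{|y|\le c'}\{f_*(y)+y^2\}=0$.

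\eqref{l.cover}
Let $q=(t,x)$ be a shock, and let $(s,x')$ be an interior point of the segment from $q$ to $(1,y_+(q))$.
For all $y$,
\begin{align*}
f_*(y)+\frac{(y-x')^2}{1-s}\ge f_*(y)+\frac{(y-x)^2}{1-t}-\frac{(x'-x)^2}{s-t}\ge h_*(q)-\frac{(x'-x)^2}{s-t},
\end{align*}
with equality throughout at $y=y_+(q)$.
So $y_+(q)$ is a minimizer for $(s,x')$, and the segment is a characteristic.
The same holds for $y_-(q)$.
If $p$ is a rational point strictly between the two segments, then $\gamma_p$ meets one of them at a time $\ge t$, and so passes through $q$.
\end{proof}

\section{Proof of Theorem~\ref{t.main} and Corollary~\ref{c.main}}
\label{s.proof}

\subsection{The minimizer of $\Ebm$}
The profile of a general $\mu$ need not lie in $\Esp$.
The next lemma shows that this does not matter.

\begin{lem}\label{l.obstacle}
The infimum of $Q(\phi)$ over all continuous $\phi\ge-y^2$ with $\phi|_\Lambda=f$ equals $\Ebm(\Lambda,f)$.
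If finite, it is attained by exactly one function $f_*$, and $f_*\in\Esp$.
\end{lem}

\begin{proof}
Let $[a,b]$ be the convex hull of $\Lambda$.
If $Q(\phi)<\infty$, then $w=\phi+y^2$ is integrable, so $\liminf_{y\to\infty}w=0$ and
\begin{align*}
\int_b^\infty\d y\,\big(\tfrac14w'^2+w\big)\ge\int_b^\infty\d y\,|w'|\sqrt w\ge\tfrac23w(b)^{3/2}.
\end{align*}
Equality holds for the compactly supported tail $y\mapsto(\sqrt{w(b)}-(y-b))_+^2$, and similarly to the left of $a$.
We may therefore fix these two tails, which puts $\phi$ in $\Esp$.
What remains is to minimize a continuous, convex, coercive functional over a closed convex subset of $H^1[a,b]$, so a minimizer exists.
By strict convexity in $w'$, any two minimizers have the same derivative, and they agree on $\Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}\eqref{t.inf}, the inequality $\le$}
\label{s.upper}
We may assume $\Ebm(\Lambda,f)<\infty$.
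Let $\Gamma$ consist of the branches of the characteristics $\gamma_p$, for rational $p\in(0,1)\times\R$.
By Lemma~\ref{l.char}, $\Gamma$ covers all shocks and is calibrated for $(\rho_*,h_*)$.
In particular, $\rho_*$ is a density, and its measure $\mu_*$ is carried by $\Gamma$.

\smallskip
\noindent\textbf{Step 1. Showing that $I(\mu_*)\le Q(f_*)$.}
Take $h=h_*$ in Section~\ref{s.count} and fix $(v,\lambda)$.
For a source $q=(t,x)$, add $2vy-v^2$ to the inequality $f_*(y)\ge h_*(q)-(y-x)^2/(1-t)$ and complete the square.
This gives
\begin{align}
\label{e.parabola}
G_v(y)\ge P_q(y):=g_v(q)-\frac{(y-z_v(q))^2}{1-t},
\qquad\text{with equality at }y_\pm(q)\text{ if }q\ne o.
\end{align}
We claim that $\Phi$ is one-to-one.
Take distinct sources $q=(t,x)$ and $q'=(t',x')$ with $t'\le t$, so that $q$ is an upcrossing.
Write $z:=z_v(q)$, $z':=z_v(q')$, and $y_\pm:=y_\pm(q)$.
By \eqref{e.gdot}, $|v-\dot\gamma|<\sqrt{\rho_*}$ at $q$.
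Thus $q$ is a shock, and Lemma~\ref{l.char}\eqref{l.chain} gives $v_-<v<v_+$.
In other words $y_-<z<y_+$, so $G_v(y_\pm)=P_q(y_\pm)<\lambda$.
It now suffices to show that $z'\notin[y_-,y_+]$.

The function $P_q-P_{q'}$ is concave because $t'\le t$, and it is nonnegative at $y_\pm$ by \eqref{e.parabola}.
If $z'\in[y_-,y_+]$, we would have
\begin{align*}
\lambda-\frac{(z'-z)^2}{1-t}=P_q(z')\ge P_{q'}(z')=g_v(q')\ge\lambda.
\end{align*}
Then $z'=z$ and $g_v(q')=\lambda$.
The inequality $P_q(y_+)\ge P_{q'}(y_+)$ then forces $t'=t$, so $q'=q$, a contradiction.
This proves the claim.
Hence $\#S\le N$, and \eqref{e.energy} and \eqref{e.ratecount} give $I(\mu_*)\le Q(f_*)$.
In particular $\mu_*\in\Msp$.

\smallskip
\noindent\textbf{Step 2. Showing that $\Hfn[\mu_*]=h_*$.}
Let $\eta$ be a path from $o$ to $q=(t,x)$ with $t<1$.
For $0<s<t$, Lemma~\ref{l.char}\eqref{l.chain} and \eqref{e.cone} give
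\begin{align*}
\big|\eta|_{[s,t]}\big|_{\mu_*}\le h_*(q)-h_*(s,\eta(s))\le h_*(q)+\frac{\eta(s)^2}{s}\le h_*(q)+\int_0^s\dot\eta^2.
\end{align*}
Letting $s\downarrow0$ yields $|\eta|_{\mu_*}\le h_*(q)$, and equality holds for $\eta=\gamma_q$.
So $\Hfn[\mu_*]=h_*$ for $t<1$, and also for $t=1$ by letting $t\uparrow1$.
Thus $\mu_*$ is admissible in \eqref{e.main}, with $I(\mu_*)\le Q(f_*)=\Ebm(\Lambda,f)$.

\subsection{Proof of Theorem~\ref{t.main}\eqref{t.inf}, the inequality $\ge$}
\label{s.lower}
Take any $\mu\in\Msp$.
Let $h=\Hfn[\mu]$, with profile $\phi$, and let $\Gamma$ consist of the branches from Lemma~\ref{l.tree}.
Fix $v$.
Call $\lambda$ \textbf{generic} if it is nonzero, is not a local maximum value of $G_v$, and satisfies the first claim of Proposition~\ref{p.rate}.
Almost every $\lambda$ is generic; fix one.

Given $p\in D$ with $g_v(p)>\lambda$, follow $\pi_p$ backward until it first reaches $\{g_v=\lambda\}$ or $o$.
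Call the stopping point $\sigma(p)$.
If $\sigma(p)=o$, then $\lambda<g_v(o)=0$.
Otherwise $\sigma(p)$ is a regular point with $\dot g_v\ne0$, and $\pi_p$ follows a single branch near it.
Since $g_v>\lambda$ just afterwards, it is an upcrossing.
In both cases $\sigma(p)$ is a source.

The piece of $\pi_p$ from $\sigma(p)$ to $p$ has $g_v\ge\lambda$.
By \eqref{e.mono}, $z_v$ maps this piece onto a connected subset of $K(v,\lambda)$.
Therefore
\begin{align}
\label{e.source}
z_v(p)\in\Phi(\sigma(p)).
\end{align}
Applied to $p=(1,y)$, this shows that the components in the range of $\Phi$ cover every rational $y$ with $G_v(y)>\lambda$.
Such $y$ are dense in $K(v,\lambda)$, because $\lambda$ is not a local maximum value.
If $S(v,\lambda)$ is finite, the union of these components is closed, so $\Phi$ is onto.
Hence $N\le\#S$, which is also trivially true if $S(v,\lambda)$ is infinite.
By \eqref{e.energy} and \eqref{e.ratecount},
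\begin{align}
\label{e.lower}
I(\mu)\ge I(\mu_\Gamma)\ge Q(\phi).
\end{align}
If $\phi|_\Lambda=f$, then $Q(\phi)\ge\Ebm(\Lambda,f)$ by Lemma~\ref{l.obstacle}.
This completes the proof of \eqref{e.main}, and shows that $\mu_*$ is a minimizer when the common value is finite.

\subsection{Proof of Theorem~\ref{t.main}\eqref{t.inf}, the identity $\Hfn[\mu]=h_*$}
\label{s.height}
Keep the notation of Section~\ref{s.lower}, and now let $\mu$ be a minimizer.
Then equality holds throughout \eqref{e.lower}, and $Q(\phi)=\Ebm(\Lambda,f)<\infty$.
So $\mu=\mu_\Gamma$, and $\phi=f_*$ by Lemma~\ref{l.obstacle}.
Moreover, for a.e.\ $v$, almost every $\lambda$ is generic and satisfies $\#S=N<\infty$.
Call such pairs $(v,\lambda)$ \textbf{tight}.
They are dense in $\R^2$, and for each of them $\Phi$ is a bijection.

Appending a straight segment to a path gives $f_*(y)\ge h(t,x)-(y-x)^2/(1-t)$ for all $y$, so $h\le h_*$.
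Suppose that $h(q)<h_*(q)$ at some $q=(t,x)$, necessarily with $t<1$.
Abbreviate $\pi_y:=\pi_{(1,y)}$, and put
\begin{align*}
y_0:=\sup\{y\in\Q:\pi_y(t)\le x\},
\qquad
v_0:=\frac{y_0-x}{1-t}.
\end{align*}
These are finite by Lemma~\ref{l.tree}.
We have
\begin{align*}
G_{v_0}(y_0)-g_{v_0}(q)=f_*(y_0)+\frac{(y_0-x)^2}{1-t}-h(q)\ge h_*(q)-h(q)>0.
\end{align*}
So there is a tight pair with $g_v(q)<\lambda<G_v(y_0)$.
Choose rationals $a<y_0<b$ such that $G_v>\lambda$ on $[a,b]$.
By the definition of $y_0$, we have $\pi_a(t)\le x<\pi_b(t)$.

The points $a$ and $b$ lie in the same component of $K(v,\lambda)$.
By \eqref{e.source} and the injectivity of $\Phi$, we get $\sigma(1,a)=\sigma(1,b)$.
The time $s$ of this common source is less than $t$, since the geodesics coalesce and differ at time $t$.
The graphs of $\pi_a$ and $\pi_b$ over $[s,t]$ thus form a connected set on which $g_v\ge\lambda$.
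On this set $z_v$ takes values on both sides of $z_v(q)$, so the set contains a point $q'$ with $z_v(q')=z_v(q)$.
Now \eqref{e.mono} gives $g_v(q)\ge g_v(q')\ge\lambda$, a contradiction.
Hence $h=h_*$.

\subsection{Proof of Theorem~\ref{t.main}\eqref{t.measure}}
Continue with the minimizer $\mu$.
Let $(v,\lambda)$ be tight, and let $q=(t,x)\in U(v,\lambda)$.
We claim that $x$ is a local maximum of $g_v(t,\cdot)$.

If not, by continuity there are points $p\in D$ arbitrarily close to $q$, and strictly earlier than $q$, with $g_v(p)>\lambda$.
The projections $z_v(p)$ lie in $K(v,\lambda)$, which has finitely many components, all closed.
So $z_v(p)\in\Phi(q)$ once $p$ is close enough to $q$.
By \eqref{e.source} and injectivity, $\sigma(p)=q$.
This is impossible because $p$ is earlier than $q$, and the claim follows.

Since $h=h_*$, \eqref{e.convex} gives $\partial_x^\pm g_v=2(v-v_\pm)$.
The claim therefore implies $v\in[v_-(q),v_+(q)]$.
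Apply \eqref{e.area} with $A=\{q:v\notin[v_-(q),v_+(q)]\}$ and integrate over $v$ to get
\begin{align*}
\sum_{\gamma\in\Gamma}\int\d t\int\d v\,\big(\rho-(v-\dot\gamma)^2\big)_+\ind_{v\notin[v_-,v_+]}=0.
\end{align*}
Along each branch and for a.e.\ $t$, the interval $(\dot\gamma-\sqrt\rho,\dot\gamma+\sqrt\rho)$ is thus contained in $[v_-,v_+]$.
Comparing lengths gives $\rho\le\rho_*$.
As $\mu=\mu_\Gamma$, we conclude that $\mu\le\mu_*$.
The two measures have the same finite rate, so \eqref{e.rate} forces $\mu=\mu_*$.
\qed

\subsection{Proof of Corollary~\ref{c.main}}
The event $\mathcal T(r)$ is given by an open set of metrics containing $e_{\mu_*}$.
The LDP lower bound gives $\liminf_{\eps\to0}\eps^{3/2}\log\mathbf P[\mathcal T(r)]\ge-\Ebm(\Lambda,f)$.
Let $C_r$ be the closed set of metrics $e$ with $\sup_\Lambda|e(0,0;1,\cdot)-f|\le r$ and $\sup_B|e-e_{\mu_*}|\ge r'$.
The rate function has compact sublevel sets, so its infimum over $C_r$ increases to its infimum over $C_0$ as $r\downarrow0$, and the latter is attained if finite.
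Since $e_{\mu_*}\notin C_0$, Theorem~\ref{t.main} shows that this limit exceeds $\Ebm(\Lambda,f)$.
The LDP upper bound for $C_r$ finishes the proof.
\qed

\begin{thebibliography}{BCM10}

\bibitem[Aga25]{Aga}
P.~Agarwal.
Large deviation principle for last passage percolation models.
arXiv:2504.17172, 2025.

\bibitem[Ban25]{Ban}
S.~Banach.
Sur les lignes rectifiables et les surfaces dont l'aire est finie.
\emph{Fund. Math.}, 7:225--236, 1925.

\bibitem[BCM10]{BCM}
G.~Bellettini, F.~Caselli, and M.~Mariani.
Quasi-potentials of the entropy functionals for scalar conservation laws.
\emph{J. Funct. Anal.}, 258, 2010. arXiv:0903.4923.

\bibitem[Daf77]{Daf}
C.~M. Dafermos.
Generalized characteristics and the structure of solutions of hyperbolic conservation laws.
\emph{Indiana Univ. Math. J.}, 26:1097--1119, 1977.

\bibitem[Dau24]{Dau}
D.~Dauvergne.
Wiener densities for the Airy line ensemble.
\emph{Proc. Lond. Math. Soc.}, 129(4):e12638, 2024.

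\bibitem[DDV24]{DDV}
S.~Das, D.~Dauvergne, and B.~Vir\'ag.
Upper tail large deviations of the directed landscape.
arXiv:2405.14924, 2024.

\bibitem[DOV22]{DOV}
D.~Dauvergne, J.~Ortmann, and B.~Vir\'ag.
The directed landscape.
\emph{Acta Math.}, 229(2):201--285, 2022.

\bibitem[DT24]{DT}
S.~Das and L.-C. Tsai.
Solving marginals of the LDP for the directed landscape.
arXiv:2405.17041, 2024.

\bibitem[Fil88]{Fil}
A.~F. Filippov.
\emph{Differential Equations with Discontinuous Righthand Sides}.
Kluwer, 1988.

\bibitem[FP05]{FP}
P.~A. Ferrari and L.~P.~R. Pimentel.
Competition interfaces and second class particles.
\emph{Ann. Probab.}, 33:1235--1254, 2005.

\bibitem[GH22]{GH}
S.~Ganguly and M.~Hegde.
Sharp upper tail behavior of line ensembles via the tangent method.
Preprint, 2022.

\bibitem[Jen00]{Jen}
L.~Jensen.
\emph{The asymmetric exclusion process in one dimension}.
PhD thesis, New York University, 2000.

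\bibitem[Leo17]{Leo}
G.~Leoni.
\emph{A First Course in Sobolev Spaces}.
American Mathematical Society, second edition, 2017.

\bibitem[LPT94]{LPT}
P.-L. Lions, B.~Perthame, and E.~Tadmor.
A kinetic formulation of multidimensional scalar conservation laws and related equations.
\emph{J. Amer. Math. Soc.}, 7:169--191, 1994.

\bibitem[Mar20]{Mar}
E.~Marconi.
The rectifiability of the entropy defect measure for Burgers equation.
arXiv:2004.09932, 2020.

\bibitem[Mat82]{Mat}
H.~Matano.
Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 29:401--441, 1982.

\bibitem[PS02]{PS}
M.~Pr\"ahofer and H.~Spohn.
Scale invariance of the PNG droplet and the Airy process.
\emph{J. Stat. Phys.}, 108:1071--1106, 2002.

\bibitem[QT21]{QT}
J.~Quastel and L.-C. Tsai.
Hydrodynamic large deviations of TASEP.
Preprint, 2021.

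\bibitem[Var04]{Var}
S.~R.~S. Varadhan.
Large deviations for the asymmetric simple exclusion process.
In \emph{Stochastic Analysis on Large Scale Interacting Systems}, Adv. Stud. Pure Math. 39, pages 1--27, 2004.

\end{thebibliography}

\end{document}
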